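\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
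\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\QSym}{QSym}

\title[The quasisymmetric Grassmannian and Bott periodicity]{The infinite quasisymmetric Grassmannian and a filtered Bott periodicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Gonzales, Le and Lowen that the infinite quasisymmetric Grassmannian is equivalent to $\Omega\Sigma\CP^\infty$ as an $H$-group. This is the first case of a filtered form of Bott periodicity: for every $k$, the Richardson varieties of width $k$ converge, by an explicit map, to the loop space of the $k$-th stage of a rank filtration on the universal cover of the unitary group. We also identify the homotopy type of the stack of expanded pairs, which answers a question of Pechenik and Satriano.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The direct sum of subspaces makes the infinite Grassmannian $\Gr$ an $H$-group, whose cohomology is the Hopf algebra of symmetric functions. By Bott periodicity (\cite{Bott}), this $H$-group is the loop space $\Omega SU$.

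The larger Hopf algebra $\QSym$ of quasisymmetric functions has several geometric models. Baker and Richter identified it with the cohomology of $\Omega\Sigma\CP^\infty$ (\cite{BR}), and Pechenik and Satriano studied the equivalent James space $J\CP^\infty$ as an ind-variety (\cite{PS}). Oesinghaus obtained $\QSym$ as the Chow ring of the stack $\cT$ of expanded pairs (\cite{Oe}). Finite truncations of $\QSym$ occur as the cohomology of certain reducible subvarieties of Grassmannians (\cite{BGST}).

Most recently, Gonzales, Le and Lowen (\cite{GLL}) considered the toric Richardson varieties in Grassmannians, which are those whose skew shape contains no $2\times2$ square. They computed the cohomology of these varieties, and formed a direct limit $Q_\infty$, the \emph{infinite quasisymmetric Grassmannian}. The direct sum makes $Q_\infty$ a weak $H$-group, meaning that the group axioms hold up to homotopy on finite complexes, and its cohomology is $\QSym$. In \cite[\S1.4]{GLL} they conjecture that $Q_\infty$ is isomorphic to $\Omega\Sigma\CP^\infty$ as a weak $H$-group, and suggest that the isomorphism could form a commutative square with Bott's equivalence. They also record as open the question of \cite[Remark 1.3]{PS}, which asks for a connection between $\cT$ and $J\CP^\infty$.

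We prove the conjecture as a consequence of a more general result. For $k\geq1$, we take a direct limit $R^k_\omega$ of Richardson varieties whose skew shapes contain no $(k+1)\times(k+1)$ square. We define subspaces $G_1\subset G_2\subset\cdots$ of the universal cover of the infinite unitary group, with $G_1\simeq\Sigma\CP^\infty$, and show in Theorem \ref{thm.main} that there is a homotopy equivalence
\[
R^k_\omega\simeq\Omega G_k .
\]
The loop attached to a subspace $V$ is obtained by exponentiating, one after the other, the leading principal submatrices of the orthogonal projection onto $V$. This construction turns direct sums into concatenations, and it lifts the Bott map. Our proof adapts McDuff's quasifibration proof of Bott periodicity (\cite{McDuff}, carried out in \cite{AP, Behrens}). The additional ingredients are a contraction that respects the Richardson conditions and an auxiliary framing of eigenspaces.

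It follows that the inclusion $R^k_\omega\to\Gr$ first fails to be a homology isomorphism in degree $(k+2)^2-3$. In particular, long Richardson varieties of even width have odd homology, whereas those of width $1$ are paved by affine spaces (\cite{GLL}).

In section \ref{sn.applications}, we take $k=1$ and deduce the conjecture, together with the commutative square. The weak $H$-group $Q_\infty$ turns out to be an $H$-group in the usual sense. We end by showing that the homotopy type of $\cT$ is the same $H$-group.

\subsubsection*{Notation}
Varieties are complex and carry the analytic topology. Homology has integer coefficients unless stated otherwise. Increasing unions have the direct limit topology, so a compact subset lies in a finite stage. We write $e_1,e_2,\dots$ for the standard orthonormal basis of $\bC^\infty=\bigcup\bC^n$, $\pr_i$ for the projection to $\bC^i$, and $P_V$ for the orthogonal projection onto $V$. For a Hermitian matrix $H$, we let $H_{[i]}$ be its upper left $i\times i$ block and put $\ee(H):=\exp(2\pi\sqrt{-1}H)$. The integer $k\geq1$ is fixed throughout.

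\section{The rank filtration of the unitary group}
The filtration of $U=\bigcup U(m)$ by the rank of $A-1$ is classical (cf.\ \cite{Miller}). We need a version of it on the universal cover.

\subsection{Definitions}
The universal cover of $U$ is the group
\[
\tU:=\{(A,\tau)\in U\times\mathbb{R} \mid \det A=\ee(\tau)\}=\textstyle\bigcup_m\tU(m).
\]
It deformation retracts onto $SU=\{\tau=0\}$, with retraction $(A,\tau)\mapsto A\,\ee(-\tau P_{\bC e_1})$. For Hermitian $H$, put $\Exp(H):=(\ee(H),\tr H)\in\tU$.

By the spectral theorem, a point $(A,\tau)$ of $\tU$ is the same as a triple $(W,h,b)$. Here $W=\im(A-1)$, the Hermitian operator $h$ on $W$ satisfies $0<h<1$ and $\ee(h)=A|_W$, and $b=\tau-\tr h$ is an integer.

\begin{definition}
Let $G_k\subset\tU$ be the set of triples $(W,h,b)$ with $b\geq0$ and $b+\dim W\leq k$. Its base point is the identity.
\end{definition}

The space $G_k$ is stable under conjugation by $U$. For $m\geq k$, the subspace $G_k(m):=G_k\cap\tU(m)$ is the image under $\Exp$ of the set of $m\times m$ matrices $0\leq H\leq1$ of rank at most $k$. In particular, it is compact.

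\begin{example*}
The points of $G_1$ are $\Exp(\tau P_L)$, for $\tau\in[0,1]$ and $L\in\CP^\infty$. Thus $G_1$ is the unreduced suspension of $\CP^\infty$. Collapsing the meridian of $\bC e_1$ gives a homotopy equivalence $G_1\to\Sigma\CP^\infty$. The retraction to $SU$ then induces the usual reflection map $\Sigma\CP^\infty\to SU$.
\end{example*}

\subsection{Cell structure}
The following computation is used only in Corollary \ref{cor.range}.

\begin{proposition}\label{prop.cells}
The space $G_k$ is simply connected. Its homology injects into $H_\bullet(\tU)=\Lambda[x_3,x_5,\dots]$, and the image is spanned by the products of at most $k$ generators.
\end{proposition}
\begin{proof}
Let $c_i\subset U$ be the $(2i-1)$-cell of all $\ee(\tau P_L)$ with $0<\tau<1$, $L\subset\bC^i$ and $L\not\subset\bC^{i-1}$. By \cite[Ch.~IV]{SE}, the products $c_I=c_{i_1}\cdots c_{i_j}$ for $I=\{i_1>\dots>i_j\}$ are the cells of a CW structure on $U$, and the product maps $\bar c_{i_1}\times\dots\times\bar c_{i_j}\to U$ are cellular. The $j$ lines occurring in a point of $c_I$ are independent, so $W$ is their sum and has dimension $j$. Hence $b$ is constant on each lift of $c_I$.

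Lift each $c_i$ to $G_1$, and lift $c_I$ to the product of these lifts. On this product we have $b=0$. Indeed, if all parameters $\tau$ equal a small $\epsilon>0$, the product is $\Exp(\epsilon\sum P_L+O(\epsilon^2))$, and $\sum P_L$ is positive definite on $W$. Let $T$ be the deck transformation that raises $b$ by one. Then $G_k$ is the subcomplex with cells $T^bc_I$, where $b\geq0$ and $b+|I|\leq k$. Its $2$-skeleton is an interval.

In $G_1$ we have $\partial c_1=T-1$ and $\partial c_i=0$ for $i>1$. Therefore $\partial c_I=\pm(T-1)c_{I\setminus\{1\}}$ if $1\in I$, and $\partial c_I=0$ otherwise. For each $I$ with $1\notin I$ and $|I|\leq k$, the cells $T^bc_I$ and $T^bc_{I\cup\{1\}}$ of $G_k$ thus span a shifted chain complex of an interval or a point. So these $c_I$ form a basis of $H_\bullet(G_k)$. The class of $c_i$ is $x_{2i-1}$, which proves the claim.
\end{proof}

\section{Definitions and setup}
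\subsection{Quasifibrations}
A surjection $q\colon E\to B$ is a \emph{quasifibration} if every fiber maps to the corresponding homotopy fiber by a weak equivalence. A subset $B'\subset B$ is \emph{distinguished} if $q^{-1}(B')\to B'$ is a quasifibration.

\begin{proposition}[{\cite{DT}, cf.\ \cite[Lemma 4K.3]{Hatcher}}]\label{prop.dt}
Each of the following conditions implies that $q$ is a quasifibration.
\begin{enumerate}
\item $B$ is the union of two distinguished open sets with distinguished intersection.
\item $B$ is an increasing union of distinguished subsets, and every compact subset of $B$ lies in one of them.
\item There are a distinguished subset $B'$ and a deformation $d_r$ of $B$ with $d_r(B')\subset B'$ and $d_1(B)\subset B'$. It is covered by a deformation $\tilde d_r$ of $E$ such that $\tilde d_1\colon q^{-1}(g)\to q^{-1}(d_1g)$ is a weak equivalence for all $g\in B$.
\end{enumerate}
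\end{proposition}

\subsection{Richardson varieties of bounded width}
A \emph{word} is a sequence $s=s_1\cdots s_n$ of zeros and ones. We put $\sigma_i=\sigma_i(s):=s_1+\dots+s_i$ and $P_s:=\diag(s_1,\dots,s_n)$, and write $V_s$ for the image of $P_s$.

\begin{definition}
Let $R_s=R^k_s$ be the variety of all $V\in\Gr(\sigma_n,n)$ such that
\[
\dim(V\cap\bC^i)\geq\sigma_i\quad\text{and}\quad\dim\pr_i(V)\leq\sigma_i+k\qquad\text{for all }i\leq n .
\]
Its base point is $V_s$.
\end{definition}

The first family of conditions defines the Schubert variety of the Young diagram $\lambda$ with boundary path $s$. The second defines an opposite Schubert variety. Thus $R^k_s$ is the Richardson variety whose skew shape consists of the last $k$ boxes on each diagonal of $\lambda$. Every Richardson variety whose skew shape has no $(k+1)\times(k+1)$ square is contained in some $R^k_s$.

For an infinite word $\omega$, we let $R_\omega=R^k_\omega$ be the union of the $R_s$ over the prefixes $s$ of $\omega$. The transition maps are $P_V\mapsto P_V\oplus(\omega_{n+1})$.

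\begin{definition}
Let $\cH_s$ be the compact space of Hermitian $n\times n$ matrices $0\leq H\leq1$ such that
\begin{equation}\label{eq.blocks}
\dim\ker(1-H_{[i]})\geq\sigma_i\quad\text{and}\quad\rk H_{[i]}\leq\sigma_i+k\qquad\text{for all }i\leq n.
\end{equation}
\end{definition}

For a positive semidefinite matrix $M$, we have $\ker M_{[i]}=\ker M\cap\bC^i$. Applying this to $1-H$ and to $H$, we see that \eqref{eq.blocks} is equivalent to
\begin{equation}\label{eq.flags}
\dim(\ker(1-H)\cap\bC^i)\geq\sigma_i\quad\text{and}\quad\dim\pr_i(\im H)\leq\sigma_i+k .
\end{equation}
We call these the \emph{lower} and the \emph{upper} conditions. They remain true if $\ker(1-H)$ grows or $\im H$ shrinks. The map $V\mapsto P_V$ identifies $R_s$ with the set of projections of rank $\sigma_n$ in $\cH_s$.

\subsection{The loop of a subspace}
For $t=i-1+r$ with $r\in[0,1]$, let $D_t:=\diag(1,\dots,1,r,0,\dots,0)$, with $r$ in position $i$. Put $D_t:=1$ for $n\leq t\leq\infty$. For $H\in\cH_s$, define
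\[
H(t):=P_s+D_t(H-P_s)D_t .
\]
This is a path from $P_s$ to $H$.

\begin{lemma}\label{lem.contract}
We have $H(t)\in\cH_s$ for all $t$. In particular, $\cH_s$ is contractible.
\end{lemma}
\begin{proof}
Both $H(t)=D_tHD_t+(1-D_t^2)P_s$ and $1-H(t)=D_t(1-H)D_t+(1-D_t^2)(1-P_s)$ are positive semidefinite. Let $t\in[i-1,i]$, and put $M:=H(t)_{[i]}$ and $D:=(D_t)_{[i]}$. Then $M_{[i-1]}=H_{[i-1]}$ and $H(t)=M\oplus\diag(s_{i+1},\dots,s_n)$. So it suffices to check \eqref{eq.blocks} for the block $M$.

If $s_i=0$, then $M=DH_{[i]}D$ has rank at most $\sigma_i+k$. Moreover, $\ker(1-M)$ contains $\ker(1-H_{[i-1]})$, which has dimension at least $\sigma_{i-1}=\sigma_i$.

If $s_i=1$, then $1-M=D(1-H_{[i]})D$ has a kernel of dimension at least $\sigma_i$. Moreover, $\ker M$ contains $\ker H_{[i-1]}$, so $\rk M\leq\rk H_{[i-1]}+1\leq\sigma_i+k$.
\end{proof}

By the conditions for $i=n$, the point $(\ee(H),\tr H-\sigma_n)$ lies in $G_k$ for every $H\in\cH_s$. We parametrize loops by $[0,\infty]$.

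\begin{definition}
Define $\gamma_s\colon R_s\to\Omega G_k$ by
\[
\gamma_s(V)(t):=\bigl(\ee(P_V(t)),\ \tr P_V(t)-\sigma_n\bigr).
\]
\end{definition}

Appending a letter to $s$ does not change this loop. Hence we obtain a based map $\gamma_\omega\colon R_\omega\to\Omega G_k$.

\begin{remark*}
The second coordinate of $\gamma_s(V)$ weakly increases on $[i-1,i]$ if $s_i=0$, and weakly decreases if $s_i=1$. For $k=1$, the word $s$ therefore prescribes when the loop moves up and when it moves down in the suspension of $\CP^\infty$.
\end{remark*}

\section{Homotopy calculations}
\subsection{\texorpdfstring{The homotopy type of $R_\omega$}{The homotopy type of R}}
Our main result is the following.

\begin{theorem}\label{thm.main}
Let $\omega$ be an infinite word in which both letters occur infinitely often. Then $\gamma_\omega\colon R^k_\omega\to\Omega G_k$ is a homotopy equivalence.
\end{theorem}
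\begin{proof}
The spaces $R_\omega$ and $G_k$ are increasing unions of compact semialgebraic sets. Hence $R_\omega$ and $\Omega G_k$ have the homotopy type of CW complexes, and it is enough to prove that $\gamma_\omega$ is a weak equivalence. We will construct a quasifibration over $G_k$ with fiber $R_\omega$ and weakly contractible total space.

For the prefix $s$ of $\omega$ of length $n$, let
\[
E_n:=\{(H,C)\mid H\in\cH_s,\ C\in\mathrm{Hom}(\bC^n,\bC^\infty),\ C^*C=H-H^2\}.
\]
Let $E$ be the union of the $E_n$ along $(H,C)\mapsto(H\oplus(\omega_{n+1}),C\oplus0)$. The function $\psi(x)=(\ee(x)-1)/(x-x^2)$ extends continuously to $[0,1]$, so
\[
q(H,C):=\bigl(1+C\psi(H)C^*,\ \tr H-\sigma_n\bigr)
\]
is continuous on $E$. By polar decomposition, $C=\phi\sqrt{H-H^2}$ for a unique isometric embedding $\phi$ of $\im(H-H^2)$ into $\bC^\infty$. Then $q(H,C)$ is the triple $(W,h,b)$ with $W=\im\phi$, $h=\phi H\phi^{-1}$ and $b=\dim\ker(1-H)-\sigma_n$. By \eqref{eq.flags} for $i=n$, this triple lies in $G_k$. The fiber of $q\colon E\to G_k$ over the base point is $R_\omega$.

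We first show that $E$ is weakly contractible. A compact subset consists of pairs in some $E_n$ with $\im C\subset\bC^m$, for a fixed $m$. Choose an isometric embedding $\nu\colon\bC^n\to(\bC^m)^\perp$. The homotopy
\[
\bigl(H,\ \cos\theta\cdot C+\sin\theta\cdot\nu\sqrt{H-H^2}\bigr),\qquad 0\leq\theta\leq\pi/2,
\]
stays in $E_n$. It ends at a map which factors through $\cH_s$, and this is null-homotopic by Lemma \ref{lem.contract}.

Next we describe the fibers. A point of $E_n$ over $(W,h,b)$ is determined by $V=\ker(1-H)$ and $\iota=\phi^{-1}$, through the formulas
\[
H=P_V+\iota h\iota^*,\qquad C=\sqrt{h-h^2}\,\iota^*.
\]
By \eqref{eq.flags}, the fiber is the space $F_n(W,b)$ of pairs $(V,\iota)$ of the following kind: $V\subset\bC^n$ has dimension $\sigma_n+b$ and satisfies the lower conditions, $\iota\colon W\to V^\perp\subset\bC^n$ is an isometric embedding, and $V\oplus\iota W$ satisfies the upper conditions. Write $F(W,b)$ for the union over $n$. It is nonempty, as one sees by starting from $V_s$ and using $b+\dim W$ coordinates labeled $0$.

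The important point is that $F_n(W,b)$ does not depend on $h$. Fix $m\geq k$, and let $B_j\subset G_k(m)$ be the closed subset where $\dim W\leq j$. Let $I_j$ be the space of Hermitian $j\times j$ matrices $0<h<1$. The components of $B_j\setminus B_{j-1}$ are indexed by $b$, and over each of them $q|_{E_n}$ is the projection
\[
U(m)\times_{U(j)\times U(m-j)}\bigl(I_j\times F_n(\bC^j,b)\bigr)\longrightarrow U(m)\times_{U(j)\times U(m-j)}I_j .
\]
This is a fiber bundle. Every lifting problem for a disk lies in some $E_n$, so $q$ is a Serre fibration over $B_j\setminus B_{j-1}$. Hence all open subsets of $B_j\setminus B_{j-1}$ are distinguished.

We prove by induction that $B_j$ is distinguished. The set $B_0$ is finite, so let $j>0$. Let $N\subset B_j$ be the open neighborhood of $B_{j-1}$ on which $h$ has fewer than $j$ eigenvalues in $[\frac13,\frac23]$. Let $f\colon[0,1]\to[0,1]$ be equal to $0$ on $[0,\frac13]$, equal to $1$ on $[\frac23,1]$, and linear in between. Put $f_r(x):=(1-r)x+rf(x)$. The rule
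\[
d_r(\Exp H):=\Exp f_r(H),\qquad 0\leq H\leq 1,\quad \rk H\leq k,
\]
is well defined on $G_k(m)$, because $f_r$ fixes $0$ and $1$. It is jointly continuous, because $\Exp$ is a surjection of compact Hausdorff spaces here. It preserves $N$ and $B_{j-1}$, and $d_1(N)\subset B_{j-1}$.

The function $\chi_r(x)=\sqrt{(f_r(x)-f_r(x)^2)/(x-x^2)}$ extends continuously to $[0,1]^2$. Put
\[
\tilde d_r(H,C):=\bigl(f_r(H),\ C\chi_r(H)\bigr).
\]
Passing from $H$ to $f_r(H)$ can only enlarge $\ker(1-H)$ and shrink $\im H$. So $\tilde d_r$ preserves $E$, and it covers $d_r$. Over $(W,h,b)$, decompose $W=W_0\oplus W'\oplus W_1$ orthogonally, with $W_0=\ker f(h)$ and $W_1=\ker(1-f(h))$. On the fiber, $\tilde d_1$ is the map
\[
F(W,b)\to F(W',b+\dim W_1),\qquad(V,\iota)\mapsto(V\oplus\iota W_1,\ \iota|_{W'}).
\]
This is a composite of the maps in Lemma \ref{lem.fibers} below, so it is a weak equivalence. By Proposition \ref{prop.dt}(3), $N$ is distinguished. By Proposition \ref{prop.dt}(1), so is $B_j=N\cup(B_j\setminus B_{j-1})$.

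Thus $G_k(m)=B_k$ is distinguished for all $m\geq k$, and $q$ is a quasifibration by Proposition \ref{prop.dt}(2). Consequently, both maps
\[
\pi_i(R_\omega)\xleftarrow{\ \partial\ }\pi_{i+1}(E,R_\omega)\xrightarrow{\ q_*\ }\pi_{i+1}(G_k)
\]
are bijective for all $i\geq0$. The paths $t\mapsto\bigl(P_V(t),\sqrt{P_V(t)-P_V(t)^2}\bigr)$ form a based null-homotopy of the inclusion $R_\omega\to E$, and so define the inverse of $\partial$. Their images under $q$ are the loops $\gamma_\omega(V)$. Hence $\gamma_\omega$ induces the bijection $q_*\partial^{-1}$ on homotopy groups. Richardson varieties are connected, so this proves the theorem.
\end{proof}

\begin{lemma}\label{lem.fibers}
Let $W=W'\oplus\bC w$, where $w\perp W'$ is a unit vector, and let $0\leq b\leq k-\dim W$. Then the maps
\begin{align*}
\rho_0\colon F(W,b)&\to F(W',b), & (V,\iota)&\mapsto(V,\ \iota|_{W'}),\\
\rho_1\colon F(W,b)&\to F(W',b+1), & (V,\iota)&\mapsto(V\oplus\bC\iota w,\ \iota|_{W'})
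\end{align*}
are weak equivalences.
\end{lemma}
\begin{proof}
Fix $a\in\{0,1\}$. Take any $n$ with $\omega_{n+1}=a$, and put $e:=e_{n+1}$. Define
\[
\epsilon_a\colon F_n(W',b+a)\to F_{n+1}(W,b)
\]
by keeping the subspace $V$ and extending $\iota$ by $w\mapsto e$. The dimension of $V$ is correct, since $\sigma_n+b+a=\sigma_{n+1}+b$. The conditions for $i\leq n$ are unchanged. Those for $i=n+1$ only say that $0\leq b\leq k-\dim W$. The composite $\rho_a\epsilon_a$ is the transition map from stage $n$ to stage $n+1$.

We now deform the transition map $F_n(W,b)\to F_{n+1}(W,b)$ into $\epsilon_a\rho_a$. For $0\leq\theta\leq\pi/2$, let $\iota_\theta$ agree with $\iota$ on $W'$, and put
\[
\iota_\theta w:=\cos\theta\cdot\iota w+\sin\theta\cdot e,\qquad
V_\theta:=\begin{cases}V, & a=0,\\ V\oplus\bC(\cos\theta\cdot e-\sin\theta\cdot\iota w), & a=1.\end{cases}
\]
Then $\iota_\theta$ is an isometric embedding into $V_\theta^\perp$. For $i\leq n$, the lower conditions hold because $V_\theta\supset V$, and the upper conditions hold because $\pr_n(V_\theta\oplus\iota_\theta W)\subset V\oplus\iota W$. This gives the required homotopy. Moreover, $\rho_a(V_\theta,\iota_\theta)$ does not depend on $\theta$.

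Since $n$ can be taken arbitrarily large, $\rho_a$ is bijective on components and on homotopy groups at every base point.
\end{proof}

\subsection{\texorpdfstring{$H$-group structure}{H-group structure}}
The direct sum defines a map $R_s\times R_{s'}\to R_{ss'}$. An occurrence of $s$ as a subword of $u$, not necessarily contiguous, defines an embedding $R_s\to R_u$. It places $V$ in the chosen coordinates and adds the unused coordinate axes labeled $1$.

\begin{proposition}\label{prop.mult}
The restriction of $\gamma_u$ along a subword embedding $R_s\to R_u$ is homotopic to $\gamma_s$. The restriction of $\gamma_{ss'}$ to $R_s\times R_{s'}$ is homotopic to the concatenation $\gamma_s*\gamma_{s'}$.
\end{proposition}
\begin{proof}
In the first case, $P_V-P_s$ is only padded with zero rows and columns. So the loop changes by the insertion of constant segments and by conjugation with a permutation matrix. In the second case, $\gamma_{ss'}(V\oplus V')$ first runs through $\gamma_s(V)$. It then runs through the conjugate of $\gamma_{s'}(V')$ by a permutation matrix, because $\ee(P_V)=1$ and $\tr P_V=\tr P_s$. As $U$ is connected, conjugation by any of its elements is based homotopic to the identity of $G_k$.
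\end{proof}

Together with Theorem \ref{thm.main}, this gives the following.

\begin{corollary}
The space $R^k_\omega$ has the structure of an $H$-group isomorphic to $\Omega G_k$. On $R_s\times R_{s'}$, its product is homotopic to the direct sum, followed by any subword embedding of $ss'$ into a prefix of $\omega$.\qed
\end{corollary}

\subsection{Comparison with the Bott map}
The union of the Grassmannians $\Gr(\sigma_n,n)$ along $\omega$ is the infinite Grassmannian $\Gr$. Bott's equivalence $\beta\colon\Gr\to\Omega SU\simeq\Omega\tU$ sends $V$ to the loop $r\mapsto\ee(rP_V)\ee(-rP_s)$.

\begin{proposition}\label{prop.bott}
The composite $R^k_\omega\xrightarrow{\gamma_\omega}\Omega G_k\to\Omega\tU$ is homotopic to the restriction of $\beta$.
\end{proposition}
\begin{proof}
Consider the square $[0,1]\times[0,\infty]\to\tU$ given by $(r,t)\mapsto\Exp(rP_V(t))\Exp(-rP_s)$. It is unchanged when a letter is appended to $s$. It is constant on the sides $r=0$ and $t=0$. The side $r=1$ is $\gamma_s(V)$, and the side $t=\infty$ is $\beta(V)$.
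\end{proof}

\begin{corollary}\label{cor.range}
Let $d=(k+2)^2-3$. The inclusion $R^k_\omega\to\Gr$ is an isomorphism on homotopy and homology groups in degrees less than $d$, and it is not injective on $H_d(-;\bQ)$. If $k$ is even, then $R^k_s$ has nonzero odd homology for all long prefixes $s$ of $\omega$, and so has no paving by affine spaces.
\end{corollary}
\begin{proof}
By Proposition \ref{prop.cells}, the first nonzero homology group of the pair $(\tU,G_k)$ is generated by $x_3x_5\cdots x_{2k+3}$, in degree $d+2$. By the Hurewicz theorem, the pair is $(d+1)$-connected and $\pi_{d+2}(\tU,G_k)\cong\bZ$. The first claim follows by looping, using Theorem \ref{thm.main} and Proposition \ref{prop.bott}.

Spherical classes in $H_\bullet(\tU)$ are primitive, so they are multiples of single generators and come from $G_k$. Hence $\pi_{d+2}(\tU)\to\pi_{d+2}(\tU,G_k)$ is zero, and $\pi_d(R^k_\omega)\to\pi_d(\Gr)$ has kernel $\bZ$. The rational Hurewicz map of a connected $H$-space is injective (\cite[Appendix]{MM}), which gives the second claim. For even $k$, the number $d$ is odd.
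\end{proof}

\begin{example*}
For $k=1$ we get $d=6$. This agrees with the fact that the first quasisymmetric functions which are not symmetric have degree $3$. For $k=2$, we obtain nonzero classes in $H_{13}$.
\end{example*}

\section{\texorpdfstring{Application to $Q_\infty$ and $\cT$}{Application to Q and T}}\label{sn.applications}
From now on, $k=1$. We use the theorems of James and of Bott and Samelson (\cite{James}, cf.\ \cite[3.C, 4.J]{Hatcher}): $J\CP^\infty$ is equivalent to $\Omega\Sigma\CP^\infty$ as an $H$-space, and its homology is the tensor algebra on $\widetilde H_\bullet(\CP^\infty)$. This homology is free and even, of rank $2^{d-1}$ in degree $2d>0$.

A connected ribbon is the rim of a Young diagram whose boundary path begins with $0$ and ends with $1$. Hence the indecomposable toric Richardson varieties are the $X_w:=R^1_{0w1}$, for arbitrary words $w$. We need one result of \cite[\S1.2]{GLL}: the projective toric variety $X_w$ has free and even homology, and the rank of $H_{2d}(X_w)$ is the number of distinct subwords of $w$ of length $d-1$. This statement is not affected by exchanging the letters or by reversing words.

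A \emph{coordinate embedding} of Grassmannians is a map which relabels the coordinates by an increasing injection and then adds a fixed set of unused coordinate axes. A \emph{sum map} is a map $X_w\times X_{w'}\to X_{w''}$ given by the direct sum followed by a coordinate embedding. These maps need not respect the first and the last letter of $0w1$, so we have to extend Proposition \ref{prop.mult}.

\begin{lemma}\label{lem.coordinate}
Let $j\colon X_{w_1}\times\dots\times X_{w_l}\to R^1_u$ be the direct sum followed by a coordinate embedding. Then $\gamma_u\circ j$ is homotopic to $\gamma_{0w_11}*\dots*\gamma_{0w_l1}$.
\end{lemma}
\begin{proof}
After conjugating by permutation matrices, we may assume that each loop $\gamma_{0w_p1}$ is written in the coordinates assigned to it by $j$. Let $V^0$ be the image of the base point under $j$. Consider one factor $X_w$, and let $a<z$ be the first and the last coordinate that it occupies.

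The coordinate subspace $V_{1w0}$ lies in $X_w$. Substituting it for $V_{0w1}$ raises $\dim(V^0\cap\bC^i)$ by one for $a\leq i<z$. For a coordinate subspace in $R^1_u$, this dimension is $\sigma_i(u)$ or $\sigma_i(u)+1$. Therefore $\dim(V^0\cap\bC^i)=\sigma_i(u)$ for $a\leq i<z$. In other words, $P_{V^0}$ and $P_u$ have the same trace on $\bC^a$, and the same entries strictly between $a$ and $z$. It follows that on the interval $[a,z-1]$, the loop $\gamma_u\circ j$ runs through $\gamma_{0w1}$ without its first and last unit step, with constant segments inserted.

It remains to compare the two families of loops on the intervals complementary to these. We claim that there they lift, with the same endpoints, to the unreduced suspension of the sphere $S^\infty\subset\bC^\infty$. Since this suspension is contractible, the claim implies the lemma.

To give a lift, we must choose continuously a nonzero vector in the line $W$, wherever $W\neq0$. Let $P$ be the projection onto a subspace in the image of $j$, and let $t=i-1+r$ lie in a complementary unit step. If $i$ is the first coordinate of a factor, then $P(t)$ is the sum of a projection and a $1\times1$ block in position $i$, and we choose $e_i$. Otherwise $P_{[i]}$ is a projection. Applying the identity $DMD-(DMD)^2=DM(1-D^2)MD$ to the projection $M=P_{[i]}$ if $u_i=0$, and to $M=1-P_{[i]}$ if $u_i=1$, we get
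\[
P(t)-P(t)^2=(1-r^2)\,yy^*,\qquad y:=D_t(P-u_i)e_i .
\]
So $y$ spans $W$ wherever $W\neq0$, and we choose $y$. We have $W=0$ at the integers in the interior of a complementary interval, so these choices fit together. At $t=a$ the chosen vector is $e_a$, and at $t=z-1$ it is $D_{z-1}Pe_z$. Neither depends on $u$. The same rule, applied to the first and the last step of each $\gamma_{0w_p1}$, therefore gives lifts with the same endpoints.
\end{proof}

The space $Q_\infty$ of \cite{GLL} is a direct limit of the $X_w$ inside the infinite Grassmannian, with multiplication induced by the direct sum. We state the result for every such limit, so that it does not depend on the choices involved.

\begin{theorem}\label{thm.gll}
Let $Q_\infty$ be the union of a sequence of coordinate embeddings $X_{w_1}\subset X_{w_2}\subset\cdots$, such that every word is a subword of some $w_m$.
\begin{enumerate}
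\item There is a homotopy equivalence $\gamma\colon Q_\infty\to\Omega G_1\simeq\Omega\Sigma\CP^\infty$ whose restriction to each $X_{w_m}$ is homotopic to $\gamma_{0w_m1}$.
\item Up to homotopy, there is a unique map $\mu\colon Q_\infty\times Q_\infty\to Q_\infty$ whose restriction to each $X_{w_m}\times X_{w_m}$ is homotopic to a sum map. It makes $Q_\infty$ an $H$-group, and $\gamma$ an isomorphism of $H$-groups.
\item The following square commutes up to homotopy, where the right vertical map is induced by the reflection map.
\[
\begin{array}{ccc}
Q_\infty & \xrightarrow{\ \gamma\ } & \Omega\Sigma\CP^\infty\\
\big\downarrow & & \big\downarrow\\
\Gr & \xrightarrow{\ \beta\ } & \Omega SU
\end{array}
\]
\end{enumerate}
In particular, the conjecture of \cite[\S1.4]{GLL} holds.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.coordinate}, the maps $\gamma_{0w_m1}$ are compatible up to homotopy. The homotopy extension property then provides a map $\gamma$ with the stated restrictions.

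Fix $d>0$. By Theorem \ref{thm.main} for $\omega=0101\cdots$, there is a word $s$ such that $\gamma_s$ is surjective on $H_{2d}$. By Proposition \ref{prop.mult}, the same holds for $\gamma_{0w_m1}$ for some $m$, and hence for all larger $m$. The group $H_{2d}(X_{w_m})$ is free of rank at most $2^{d-1}$, so this surjection is an isomorphism. The odd homology vanishes on both sides, so $\gamma$ is a homology equivalence. Projective toric varieties are simply connected, and so is $\Omega\Sigma\CP^\infty$. Whitehead's theorem gives (1).

Now let $Z=\bigcup Z_m$ be $Q_\infty$ or $Q_\infty\times Q_\infty$, with its given exhaustion, and let $Y$ be $\Omega\Sigma\CP^\infty$ or $\Omega SU$. We claim that two maps $Z\to Y$ which are homotopic on every $Z_m$ are homotopic. The odd homotopy groups of $Y$ are finite, since $Y$ is an $H$-space of finite type with even homology. The group $[\Sigma Z_m,Y]$ has a finite filtration by subquotients of the groups $\widetilde H^{p-1}(Z_m;\pi_pY)$. These vanish for even $p$ and are finite for odd $p$. So $[\Sigma Z_m,Y]$ is finite, the term $\varprojlim^1[\Sigma Z_m,Y]$ in Milnor's exact sequence vanishes, and the claim follows.

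By Lemma \ref{lem.coordinate}, the multiplication obtained by transporting the loop product along $\gamma$ restricts to the sum maps up to homotopy. By the claim, it is the only map with this property, which gives (2). The square in (3) commutes on each $X_{w_m}$ by the proof of Proposition \ref{prop.bott}, so it commutes by the claim.
\end{proof}

We turn to the stack $\cT$ of expanded pairs over $\bC$. Write $|\mathcal X|$ for the homotopy type of a stack $\mathcal X$ (\cite{Noohi}), and put $\cA:=[\mathbb A^1/\mathbb G_m]$, so that $|\cA|\simeq\CP^\infty$. We use the following facts from \cite[\S8]{ACFW} and \cite[\S\S3--4]{Oe}.
\begin{itemize}
\item The smooth stack $\cT$ is the union of open substacks $\cT^{\leq d}$. Here $\cT^{\leq0}$ is a point, $\cT^{\leq1}=\cA$, and $\cT^{\leq d}\setminus\cT^{\leq d-1}$ is a copy of $B\mathbb G_m^d$ of codimension $d$.
\item There is a gluing morphism which makes $\cT$ a monoid with unit $\cT^{\leq0}$.
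\item The $d$-fold product $p_d\colon\cA^d\to\cT^{\leq d}$ is \'etale. The preimage of $B\mathbb G_m^d$ is the origin, which maps to it isomorphically.
\end{itemize}

\begin{proposition}
The map $\CP^\infty\simeq|\cA|\to|\cT|$ extends to an equivalence of $H$-spaces $J\CP^\infty\to|\cT|$.
\end{proposition}
\begin{proof}
The space $|\cT|$ is a homotopy associative $H$-space, so the map extends to an $H$-map on $J\CP^\infty$ (\cite{James, Stasheff}). It is simply connected, because the smooth stack $\cT$ contains a point as a dense open substack. It remains to compare homology, for which we follow the excision argument used for Chow groups in \cite{Oe}.

By the Thom isomorphism, $p_d$ induces isomorphisms
\[
H_{\bullet-2d}(B\mathbb G_m^d)\cong H_\bullet(\cA^d,\cA^d\setminus B\mathbb G_m^d)\cong H_\bullet(\cT^{\leq d},\cT^{\leq d-1}).
\]
Hence $H_\bullet(\cT)$ is free and even, of rank $\sum_d\binom{e-1}{d-1}=2^{e-1}$ in degree $2e>0$. The map from $H_\bullet(\cA^d)$ to the middle group is surjective, since it is dual to multiplication by $\alpha_1\cdots\alpha_d$ on $\bZ[\alpha_1,\dots,\alpha_d]$, which is a split injection of groups. By induction on $d$, the images of the $(p_d)_*$ span $H_\bullet(\cT)$. These images consist of Pontryagin products of classes from $\cA$, so $H_\bullet(J\CP^\infty)\to H_\bullet(\cT)$ is surjective. The ranks agree in each degree, so it is an isomorphism.
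\end{proof}

\begin{corollary}
The $H$-groups $Q_\infty$, $\Omega\Sigma\CP^\infty$, $J\CP^\infty$ and $|\cT|$ are isomorphic.\qed
\end{corollary}

\end{document}
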